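\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\md}{\operatorname{md}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}
\title{Minimax Rank Testing for Spot Covariance Matrices\\ with Nonsynchronous Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We test whether the spot covariance matrix of a continuous martingale has rank at most $r$. Each component is observed at its own Poisson times, with or without noise. For H\"older exponents $\beta\in((\sqrt{17}-1)/8,1]$ and under a spectral gap, we prove that the minimax detection rate for the time integral of the $(r+1)$-th eigenvalue is $N^{-2\beta(2\beta+1)/((\beta+1)(4\beta+1))}$, where $N$ is explicit. Without noise, $N$ is of order $n^2\log n$ for $r=1$ and $n^2$ for $r\geq2$. With noise of fixed size, it is of order $n$.

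\section{Introduction}
Let $W$ be a $d$-dimensional standard Wiener process and let
\begin{equation*}
X_t=\int_0^t\Sigma_s^{1/2}dW_s,\quad t\in[0,1],
\end{equation*}
where $\Sigma$ is an unknown deterministic function with values in the nonnegative definite matrices. The data are
\begin{equation*}
Y^j_t=X^j_t+\eta\,\epsilon^j_t,\quad t\in\Pi^j,\ 1\leq j\leq d.
\end{equation*}
Here $\Pi^1,\dots,\Pi^d$ are independent Poisson processes with intensities of order $n$, and the noise level $\eta=\eta_n\in[0,1]$ may vanish. We write $\lambda_1\geq\dots\geq\lambda_d$ for the eigenvalues of a symmetric matrix.

We wish to decide whether $\lambda_{r+1}(\Sigma_t)=0$ for all $t$, and to find the smallest time integral of $\lambda_{r+1}(\Sigma_t)$ that a test can detect. In finance, this asks whether $r$ factors drive $d$ prices, or equivalently whether all of them can be hedged exactly with $r$ portfolios.

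Rank inference has been developed for synchronous data. Jacod, Lejay and Talay \cite{JLT} and Jacod and Podolskij \cite{JP} used determinants of matrices of increments, and Fissler and Podolskij \cite{FP} allowed noise. Rei{\ss} and Winkelmann \cite{RW1} introduced the minimax problem. For equidistant noise-free data and a $\beta$-H\"older $\Sigma$ with a spectral gap, they obtained the optimal detection rate $n^{-2\beta}$. Their later work \cite{RW2} treats noisy data and obtains the rate $n^{-\beta/(\beta+1)}$ for tests localized in time.

For nonsynchronous data, the theory has concentrated on estimation. We refer to Hayashi and Yoshida \cite{HY} and Bibinger et al.\ \cite{BHMR} for the quadratic covariation, to Chen, Mykland and Zhang \cite{CMZ} for principal components, and to Ogihara and Yoshida \cite{OY}, Ogihara \cite{O1,O2} and Ogihara and Uehara \cite{OU} for likelihood methods. On a fixed interval the estimation rate is $n^{-1/2}$, or $n^{-1/4}$ under noise. To our knowledge, the optimal rate for rank testing has not been determined for nonsynchronous data, nor for the time-integrated alternative under noise.

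Our problem concerns the degenerate case excluded in \cite{OY}. There the increments of two components are left unsynchronized and regarded as Wiener integrals of step functions on two partitions $\{I\}$ and $\{J\}$. Their Gaussian likelihood is then governed by the overlap matrix
\begin{equation*}
G=\big\{|I\cap J|/\sqrt{|I||J|}\big\}_{I,J},
\end{equation*}
which is a contraction. In \cite{OY}, ellipticity keeps the correlation away from $\pm1$, so the likelihood can be expanded in powers of $G$. Under a rank hypothesis that expansion is unavailable, and what matters is how closely the singular values of $G$ approach $1$. Our test is built from step functions on the different partitions that nearly coincide. The lower bound uses the exact conditional Gaussian likelihood to show that nothing better is possible. The outcome is the effective precision
\begin{equation}\label{N}
N=\begin{cases} n^2\log\big(1+(n\eta^2+n^{-1})^{-1}\big)&(r=1),\\ n^2/(1+n\eta^2)&(r\geq2).\end{cases}
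\end{equation}
The logarithm comes from near coincidences of two observation times. Near coincidences of three are too rare to contribute.

We prove that the minimax detection rate is exactly
\begin{equation}\label{rate}
v_n=N^{-2\beta\zeta},\quad \zeta=\frac{2\beta+1}{(\beta+1)(4\beta+1)}.
\end{equation}
It is faster than the estimation rates and than $N^{-\beta/(\beta+1)}$, the analogue of the local rate of \cite{RW2}. It is polynomially slower than $n^{-2\beta}$, so nonsynchronicity has a price even without noise. The exponent arises from two time scales. Squared determinants on a scale $\ell$ have a bias of order $\ell^{2\beta}$, caused by the rotation of the range of $\Sigma_t$. We cancel this bias with a quadratic weight computed on a finer scale $h$. What remains is a bias $h^{2\beta}$ and a standard deviation $\ell^{2\beta+1}h^{-1/2}$.

Several tools are borrowed. Determinants of increments come from \cite{JLT,JP}, and local averaging is a form of the pre-averaging of Jacod et al.\ \cite{JLMPV}. The two-scale correction is in the spirit of the higher order influence functions of Robins et al.\ \cite{RLTV}. The lower bound uses an interpolation with Stein kernels, as in Ledoux, Nourdin and Peccati \cite{LNP}. We do not treat $\beta\leq(\sqrt{17}-1)/8\approx0.39$, volatility that depends on $W$, or adaptation to unknown $\beta$.

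Section 2 gives the assumptions and constructs the statistic. Section 3 relates it to the overlap of observation intervals and describes its moments. Section 4 constructs hypotheses that cannot be separated. The main theorems are in Section 5, and the longer proofs are in Section 6.

\section{Construction of a test statistic}
For a matrix, $\star$ denotes transposition, $\|\cdot\|$ the operator norm, $\|\cdot\|_F$ the Frobenius norm and $\adj$ the adjugate. For an index set $A$, $\Sigma^A$ is the principal submatrix and $x_A$ the subvector. We write $\|\cdot\|_p$ for the norm of $L^p(P)$.

Fix $1\leq r<d$, $L>3\kappa>0$, $t_0\in(0,1/2)$ and $\beta\in((\sqrt{17}-1)/8,1]$. We assume the following conditions.
\begin{description}
\item[{[A1]}] For $s,t\in[0,1]$, $\|\Sigma_t\|\leq L$, $\|\Sigma_t-\Sigma_s\|\leq L|t-s|^{\beta}$ and $\lambda_r(\Sigma_t)\geq\kappa$.
\item[{[A2]}] $\Pi^j$ is a Poisson process on $[0,1]$ with intensity $n\nu_j$, where $\nu_j>0$. The $\epsilon^j_t$ are standard normal. The processes $\Pi^j$, the variables $\epsilon^j_t$ and $W$ are mutually independent. The numbers $\nu_j$ and $\eta$ are known.
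\end{description}
The hypotheses are
\begin{equation*}
\mathcal H_0=\{\Sigma:\text{[A1] holds},\ \lambda_{r+1}(\Sigma_t)\equiv0\},\quad
\mathcal H_1(v)=\Big\{\Sigma:\text{[A1] holds},\ \int_{t_0}^{1-t_0}\lambda_{r+1}(\Sigma_t)dt\geq v\Big\}.
\end{equation*}
The constants $C,c>0$, and those implied by $\lesssim$, $\asymp$ and $O$, depend only on $d,r,L,\kappa,t_0,\beta,(\nu_j)$ and the order of a moment. All estimates are for large $n$, uniformly in $\Sigma$ and $\eta$.

Let $\ell=N^{-1/(2\beta+2)}$ and $h=N^{-\zeta}$. The restriction on $\beta$ says that $\zeta<1/2$. We have $n\lesssim N$ and $n^2/(1+n\eta^2)\lesssim N\lesssim n^2\log n/(1+n\eta^2)$. Hence $nh$ and $\ell/h$ grow at least like a power of $n$, and we may round $h$ and $\ell$ to convenient multiples of $1/n$. Then
\begin{equation}\label{scales}
N\ell^{2\beta+2}\asymp1,\quad h^{4\beta+1}\asymp\ell^{4\beta+2},\quad v_n\asymp h^{2\beta}\asymp\ell^{2\beta+\gamma},\quad \ell^2/h\asymp\ell^{2\gamma},\quad \frac{1+n\eta^2}{n^2}\lesssim h^2,
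\end{equation}
where $\gamma=2\beta/(4\beta+1)\in(0.3,0.4]$.

Give every observation an independent uniform label in $\{1,2,3\}$. This produces three subsamples, which are independent given $X$ and have Poisson times with intensities $n\nu_j/3$. Fix a set $A\subset\{1,\dots,d\}$ of size $m=r+1$, one subsample, and a length $l=k/n\in\{\ell,h\}$.

Divide time into cells of length $1/n$. A cell $c$ is {\it good} if it contains exactly one time $\tau^j_c$ of each component $j\in A$. For a good cell put
\begin{equation*}
\delta_c=n\max_{j,j'\in A}|\tau^j_c-\tau^{j'}_c|,\quad \omega_c=(\delta_c+n\eta^2+k^{-1/2})^{-1},
\end{equation*}
and put $\omega_c=0$ for the other cells. Let $\bar\omega=E[\omega_c]$ and $w_c=\omega_c/(k\bar\omega)$. For the windows $J_i=[(i-1)l,il)$, let $w(J_i)=\sum_{c\subset J_i}w_c$ and define $Z_i\in\mathbb R^A$ by
\begin{equation*}
Z^j_i=\sum_{c\subset J_{i-1}}\sum_{c'\subset J_{i+1}}w_cw_{c'}\big(Y^j_{\tau^j_{c'}}-Y^j_{\tau^j_c}\big).
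\end{equation*}
Its signal part is $\int g^j_idX^j$, where
\begin{equation*}
g_i^j(t)=\sum_{c\subset J_{i-1}}\sum_{c'\subset J_{i+1}}w_cw_{c'}1_{(\tau^j_c,\tau^j_{c'}]}(t).
\end{equation*}
Given that a cell is good, its times are independent and uniform. So $\phi_i(t)=E[g^j_i(t)]$ is a known function that does not depend on $j$.

On the scale $l=\ell$, let $S_i$ and $S_i'$ be $Z_i/(\int\phi_i^2)^{1/2}$ computed from subsamples 1 and 2, and let $\varphi_i=\phi_i/(\int\phi_i^2)^{1/2}$. On the scale $l=h$, let $V_u$ be $Z_u$ computed from subsample 3, and write $\rho_u$ for the corresponding $\phi_u$. Except in Lemma \ref{incr}, $J_i$ will denote a window of length $\ell$. Set
\begin{equation*}
D^A_i=\det(S_i,S_{i+4},\dots,S_{i+4r}),\quad D'^A_i=\det(S'_i,S'_{i+4},\dots,S'_{i+4r}).
\end{equation*}
For $B\subset A$ of size $r$, let $\hat\Sigma_i$ be the $r\times r$ matrix whose $q$-th row is the $q$-th row of $(S_{i+4r+4q})_B(S'_{i+4r+4q})_B^\star$. Let $\mathcal U_i$ be the set of $u$ for which the support of $\rho_u$ or of $\rho_{u+3}$ meets that of $\varphi_i$. We define
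\begin{equation*}
T_i^{A,B}=D^A_iD'^A_i\Big(\det\hat\Sigma_i-\frac1{8h}\sum_{u\in\mathcal U_i}(V_u)_B^\star\adj(\hat\Sigma_i)(V_{u+3})_B\Big).
\end{equation*}
The adjugate of a $1\times1$ matrix is $1$. This variable uses only data in $\bar J_i=J_{i-2}\cup\dots\cup J_{i+8r+1}$.

Let $\mathcal I=\{i:J_i\cap[t_0,1-t_0]\neq\emptyset\}$ and $\mathcal I^+=\{i':J_{i'}\subset\bar J_i\text{ for some }i\in\mathcal I\}$. For $x\geq1$, the test $\Phi_{n,x}$ rejects $\mathcal H_0$ if
\begin{equation}\label{test}
\mathbb T_n=\ell\sum_{i\in\mathcal I}\sum_{A,B}T^{A,B}_i>xv_n\quad\text{or}\quad\max_{i\in\mathcal I^+}\max_A|D^A_i|>\ell^{\beta-1/20}.
\end{equation}
The second criterion deals with alternatives that are concentrated on a short interval.

\section{The moments of $\mathbb T_n$ and observation times}
\subsection{Overlap of the observation intervals}
Let $f$ and $g$ be step functions on the partitions $\{I\}$ and $\{J\}$. Let $\mathsf f$ and $\mathsf g$ be their coordinates in the orthonormal systems $1_I/\sqrt{|I|}$ and $1_J/\sqrt{|J|}$. Then
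\begin{equation*}
\int(f-g)^2dt=|\mathsf f|^2+|\mathsf g|^2-2\,\mathsf f^\star G\,\mathsf g.
\end{equation*}
This is the quadratic form of the covariance matrix of \cite{OY} at correlation $1$. The next lemma shows that, for $l=\ell$, the functions $g_i^j$ make this form as small as $(N\ell^2)^{-1}$ relative to their squared norms.

\begin{lemma}\label{incr}
Let $l\in\{\ell,h\}$.
\begin{enumerate}
\item The variables $w(J_i)$ have bounded moments of all orders and tend to $1$ in probability.
\item $E[Z_i|X]=\int\phi_idX_A$. The function $\phi_i$ takes values in $[0,1]$, equals $1$ on $J_i$ and vanishes outside $J_{i-1}\cup J_i\cup J_{i+1}$. Moreover, $\int\phi_i=2l$, $\sum_i\phi_i=2$ away from the ends of $[0,1]$, and $|\phi_i(s)-\phi_i(t)|\lesssim(|s-t|+n^{-1})/l$.
\item Let $g_i$ be one of the $g_i^j$. Then $0\leq g_i\leq w(J_{i-1})w(J_{i+1})$, with equality on the right inside $J_i$, and
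\begin{equation*}
\Big\|Z_i-\int g_idX_A\Big\|_p^2\lesssim\frac1{n^2l\bar\omega}.
\end{equation*}
The right-hand side is $O(\ell^{1+2\beta})$ for $l=\ell$ and $O(h)$ for $l=h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\vartheta=n\eta^2+k^{-1/2}$. A cell is good with a fixed positive probability, so $\bar\omega\gtrsim(1+\vartheta)^{-1}$. For $r=1$, the density of $\delta_c$ in a good cell is $2(1-x)$, so $\bar\omega\gtrsim\log(1+1/\vartheta)$. Since $k\geq n^c$, we get $n^2\bar\omega\gtrsim N$ for every $r$. Also $w_c\lesssim(1+\vartheta)/(k\vartheta)\lesssim k^{-1/2}$. The $w_c$ are independent and $E[w(J_i)]=1$, which gives 1.

On $J_{i-1}$, $\phi_i(t)$ equals $F(t)=\sum_{c\subset J_{i-1}}E[w_c1_{\{\tau^j_c<t\}}]$. This is nondecreasing and gains $1/k$ on each cell. On $J_{i+1}$, $\phi_i(t)=1-F(t-2l)$. Together with the stochastic Fubini theorem, this gives 2.

Inside a cell $c$, the difference $g^j_i-g_i$ is bounded by $(w(J_{i-1})+w(J_{i+1}))w_c$ and is supported on an interval of length at most $\delta_c/n$. Given the times, each coordinate of $Z_i-\int g_idX_A$ is therefore centered Gaussian with variance at most
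\begin{equation*}
C(w(J_{i-1})+w(J_{i+1}))^2\sum_cw_c^2\Big(\frac{\delta_c}n+\eta^2\Big)\leq\frac{C(w(J_{i-1})+w(J_{i+1}))^3}{nk\bar\omega}.
\end{equation*}
Now 3 follows from 1 and (\ref{scales}).
\end{proof}

\subsection{The mean and the variance}
The mixed discriminant $\md(M_1,\dots,M_m)$ is the symmetric multilinear form on $m\times m$ matrices with $\md(M,\dots,M)=\det M$. For independent square integrable random vectors $x_1,\dots,x_m$, expansion of the determinants gives
\begin{equation}\label{md}
E[\det(x_1,\dots,x_m)^2]=m!\md(E[x_1x_1^\star],\dots,E[x_mx_m^\star]).
\end{equation}

\begin{lemma}\label{alg}
Assume {\rm[A1]}.
\begin{enumerate}
\item For $s_1,\dots,s_m\in\bar J_i$, $\md(\Sigma^A_{s_1},\dots,\Sigma^A_{s_m})=m^{-1}\sum_q\det\Sigma^A_{s_q}+O(\ell^{2\beta})$.
\item $\det\Sigma_t^A\lesssim\lambda_{r+1}(\Sigma_t)\lesssim\sum_{A,B}\det\Sigma^A_t\det\Sigma^B_t\lesssim\sum_A\det\Sigma_t^A$.
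\item If $A=B\cup\{j\}$ and $y\in\mathbb R^A$, then
\begin{equation*}
\det(\Sigma^B_t)\,y^\star\Sigma^A_ty-(\Sigma^A_ty)_B^\star\adj(\Sigma_t^B)(\Sigma_t^Ay)_B=y_j^2\det\Sigma^A_t.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
Expand both sides of 1 around $\Sigma^A_{s_1}$. The constant and linear terms agree, and the other terms are $O(\ell^{2\beta})$.

The first inequality in 2 follows from interlacing, and the last is clear. Since $\sum_B\det\Sigma^B_t\geq\kappa^r$, some $B$ has $\det\Sigma^B_t\geq c$. Let $\mathsf S$ be the Schur complement of this $\Sigma_t^B$ in $\Sigma_t$. Then $\Sigma_t-(0\oplus\mathsf S)$ has rank $r$. Hence $\lambda_{r+1}(\Sigma_t)\leq{\rm tr}\,\mathsf S=\sum_{j\notin B}\det\Sigma_t^{B\cup\{j\}}/\det\Sigma^B_t$, which gives the middle inequality.

Finally, 3 is the Schur complement formula when $\Sigma_t^B$ is invertible, and it extends by continuity.
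\end{proof}

Let $\lambda^\circ_i=\ell^{-1}\int_{J_i}\lambda_{r+1}(\Sigma_t)dt$ and $\bar\lambda_i=\ell^{-1}\int_{\bar J_i}\lambda_{r+1}(\Sigma_t)dt$.

\begin{proposition}\label{det}
Assume {\rm[A1]} and {\rm[A2]}, and let $i\in\mathcal I^+$. Then $\|D^A_i\|_p^2\lesssim\bar\lambda_i+\ell^{2\beta}$. If $\lambda^\circ_i\geq\ell^{2\beta-1/5}$, then $P[\max_A|D^A_i|\leq\ell^{\beta-1/20}]=o(1)$.
\end{proposition}

\begin{proposition}\label{mean}
Assume {\rm[A1]} and {\rm[A2]}, and let $i\in\mathcal I$. Then
\begin{align*}
E[T_i^{A,B}]&=r!\int\varphi_i(s)^2\det\Sigma^A_s\det\Sigma^B_s\,ds+O(v_n)+o(1)\bar\lambda_i,\\
E[(T_i^{A,B})^2]&\lesssim(\bar\lambda_i+\ell^{2\beta})^2\,\ell/h.
\end{align*}
\end{proposition}

\section{Hypotheses that cannot be separated}
We construct priors on $\mathcal H_0$ and on the alternative. Let $U,U',U''$ be independent Wiener processes, and fix $c_0\in(\kappa,L/3)$. For functions $b$ and $s$ on $[0,1]$, define $X/\sqrt{c_0}$ as follows. Its first component is $U$, and its second is
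\begin{equation*}
\int_0^t(1+b)dU+1_{\{r\geq2\}}U'_t+\int_0^ts\,dU''.
\end{equation*}
If $r\geq2$, the third component is $U'$ and components $4,\dots,r+1$ are further independent Wiener processes. All remaining components vanish. The rank is $r$ where $s=0$. The leading $m\times m$ block of $\Sigma_t$ has determinant $c_0^ms(t)^2$, so $\lambda_{r+1}(\Sigma_t)\gtrsim s(t)^2$ when $b$ and $s$ are bounded.

Round $h$ to a multiple of $4/n$ and $\ell$ to a multiple of $20h$. Cut $[0,1]$ into blocks of length $3\ell$, and put $b=s=0$ on the remainder. A {\it hat} on an interval vanishes outside it, is linear on each half, and has its maximum at the midpoint. In each block we use two families of hats.
\begin{enumerate}
\item Each outer third is divided into 20 equal intervals. They carry hats $\psi_1,\dots,\psi_{40}$ of height $\alpha_0\ell^\beta$.
\item The middle third is divided into $\ell/h$ intervals of length $h$. They carry hats $\chi_u$ of height $\alpha h^\beta$, where $0<\alpha\leq\alpha_0$.
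\end{enumerate}
Let $\xi_q$ have density $\pi(x)\propto(1-x^2)_+^5$ and let $\theta_u$ be uniform on $[-1,1]$. All these variables are independent, also across blocks. The two priors are
\begin{equation*}
\text{(null)}\ \ b=\sum_q\xi_q\psi_q+\sum_u\theta_u\chi_u,\ \ s=0;\qquad
\text{(alternative)}\ \ b=\sum_q\xi_q\psi_q,\ \ s^2=\frac13\sum_u\chi_u^2.
\end{equation*}

The functions $b$ and $s^2$ tend uniformly to zero and have $\beta$-H\"older constants $O(\alpha_0)$. At $b=s=0$, the nonzero eigenvalues of $\Sigma$ lie in $[c_0,3c_0]$. So for a small fixed $\alpha_0$, the priors are carried by $\mathcal H_0$ and $\mathcal H_1(c\alpha^2v_n)$ respectively.

The fine hats imitate the additional factor $U''$. The coarse hats, which are common to both priors, hide the accumulated error of this imitation.

\begin{proposition}\label{tv}
Under {\rm[A2]}, the total variation distance between the laws of the data under the two priors is at most $C\alpha^2+o(1)$.
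\end{proposition}

\section{Asymptotic properties of the test}
Recall that $v_n$ is defined by (\ref{N}) and (\ref{rate}).

\begin{theorem}\label{upper}
Assume {\rm[A2]}. There is a constant $C$ such that, for every $x\geq1$,
\begin{equation*}
\limsup_{n\to\infty}\Big\{\sup_{\Sigma\in\mathcal H_0}P_\Sigma[\Phi_{n,x}\text{ rejects}]+\sup_{\Sigma\in\mathcal H_1(Cxv_n)}P_\Sigma[\Phi_{n,x}\text{ accepts}]\Big\}\leq\frac C{x^2}.
\end{equation*}
\end{theorem}
\begin{proof}
The variables $\sum_{A,B}T_i^{A,B}$ are independent when the intervals $\bar J_i$ are disjoint. Proposition \ref{mean} and (\ref{scales}) therefore give
\begin{equation}\label{var}
{\rm Var}(\mathbb T_n)\lesssim\ell^{2\gamma}\cdot\ell\sum_{i\in\mathcal I}(\bar\lambda_i+\ell^{2\beta})^2.
\end{equation}
Under $\mathcal H_0$ we obtain $E[\mathbb T_n^2]\lesssim v_n^2$. By Proposition \ref{det}, the second event in (\ref{test}) has probability $O(\ell^{-1+p/20})$ for every $p$. This bounds the first supremum.

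Let $\Sigma\in\mathcal H_1(Cxv_n)$. If $\lambda_i^\circ\geq\ell^{2\beta-1/5}$ for some $i\in\mathcal I^+$, the test rejects with probability $1-o(1)$ by Proposition \ref{det}. Otherwise put $\mathsf v=\ell\sum_{i\in\mathcal I}\lambda^\circ_i\geq Cxv_n$. The set $\mathcal I^+\setminus\mathcal I$ has bounded cardinality, so
\begin{equation*}
\ell\sum_{i\in\mathcal I}\bar\lambda_i\lesssim\mathsf v+\ell^{1+2\beta-1/5}\lesssim\mathsf v.
\end{equation*}
Since $\varphi_i^2\geq1/(3\ell)$ on $J_i$, Proposition \ref{mean} and Lemma \ref{alg} give $E[\mathbb T_n]\geq c\mathsf v\geq2xv_n$ if $C$ is large. By (\ref{var}) and $\gamma>1/5$,
\begin{equation*}
{\rm Var}(\mathbb T_n)\lesssim\ell^{2\gamma}(\ell^{4\beta}+\ell^{2\beta-1/5}\mathsf v)\lesssim v_n^2+\ell^{\gamma-1/5}v_n\mathsf v\lesssim(x^{-2}+o(1))\mathsf v^2.
\end{equation*}
Chebyshev's inequality completes the proof.
\end{proof}

\begin{theorem}\label{lower}
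Assume {\rm[A2]}. There is a constant $C$ such that, for every $\varepsilon>0$,
\begin{equation*}
\liminf_{n\to\infty}\inf_{\Phi}\Big\{\sup_{\Sigma\in\mathcal H_0}P_\Sigma[\Phi\text{ rejects}]+\sup_{\Sigma\in\mathcal H_1(\varepsilon v_n)}P_\Sigma[\Phi\text{ accepts}]\Big\}\geq1-C\varepsilon,
\end{equation*}
where the infimum is over all tests, randomized or not.
\end{theorem}
\begin{proof}
We may assume that $\varepsilon$ is small. Take the priors of Section 4 with $c\alpha^2=\varepsilon$. The sum of the two errors is at least one minus the total variation distance in Proposition \ref{tv}.
\end{proof}

\begin{remark}
Conditioning extends Theorem \ref{upper} to a random $\Sigma$ that is independent of $W$, the times and the noise. A drift $\Sigma_t^{1/2}a_t$ with $a$ bounded and adapted may also be added. The Girsanov density then has a bounded second moment, so the bound $C/x^2$ becomes $C'/x$.
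\end{remark}

\begin{example}
The table shows the optimal rates for two values of $\beta$. The first row is the result of \cite{RW1}. The other rows follow from Theorems \ref{upper} and \ref{lower}.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & $\beta=1/2$ & $\beta=1$\\ \hline
synchronous and equidistant, $\eta=0$ & $n^{-1}$ & $n^{-2}$\\
nonsynchronous, $\eta=0$, $r=1$ & $(n^2\log n)^{-4/9}$ & $(n^2\log n)^{-3/5}$\\
nonsynchronous, $\eta=0$, $r\geq2$ & $n^{-8/9}$ & $n^{-6/5}$\\
nonsynchronous, fixed $\eta>0$ & $n^{-4/9}$ & $n^{-3/5}$\\ \hline
\end{tabular}
\end{center}
\end{example}

\section{Proofs}
\subsection{Proof of Proposition \ref{det}}
We use two facts about a nonzero polynomial $Q$ of degree at most $m$ in a Gaussian vector. The first is $\|Q\|_p\leq(p-1)^{m/2}\|Q\|_2$ for $p\geq2$ (Janson \cite{J}, Theorem 5.10). The second is $P[|Q|\leq x\|Q\|_2]\leq Cmx^{1/m}$ for $x>0$ (Carbery and Wright \cite{CW}, Theorem 8).

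Let $\tilde g_q=g_{i+4q}/(\int\phi_i^2)^{1/2}$, and let $D^\circ$ be the determinant with columns $\int\tilde g_qdX_A$, $0\leq q\leq r$. By Lemma \ref{incr} and H\"older's inequality, $\|D^A_i-D^\circ\|_p\lesssim\ell^\beta$. Given the times $\Pi$, the columns of $D^\circ$ are independent Gaussian vectors. By (\ref{md}),
\begin{equation*}
E[(D^\circ)^2|\Pi]=m!\int\md(\Sigma^A_{s_0},\dots,\Sigma^A_{s_r})\prod_q\tilde g_q(s_q)^2\,ds_0\cdots ds_r.
\end{equation*}
Lemmas \ref{incr} and \ref{alg} bound this by $\bar\lambda_i+\ell^{2\beta}$ times a variable with bounded moments. The first fact then gives the first assertion.

Suppose $\lambda^\circ_i\geq\ell^{2\beta-1/5}$. By Lemma \ref{alg}, some $A$ satisfies $\ell^{-1}\int_{J_i}\det\Sigma^A_tdt\gtrsim\lambda^\circ_i$. With probability $1-o(1)$, all the sums $w(\cdot)$ involved lie in $[1/2,2]$. On this event, $\int\tilde g_q^2\asymp1$ and $\tilde g_0^2\gtrsim1/\ell$ on $J_i$. Hence
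\begin{equation*}
E[(D^\circ)^2|\Pi]\geq c\lambda^\circ_i-C\ell^{2\beta}\gtrsim\ell^{2\beta-1/5}.
\end{equation*}
The second fact gives $P[|D^\circ|\leq2\ell^{\beta-1/20}]=o(1)$. Since $\|D^A_i-D^\circ\|_p\lesssim\ell^\beta$, the second assertion follows. \qed

\subsection{Proof of Proposition \ref{mean}}
By Lemma \ref{incr}, the entries of $\hat\Sigma_i$ and of $h^{-1}V_uV_{u+3}^\star$ have bounded moments. The latter matrices are centered, and they are independent along each residue class of $u$ modulo $6$. By the Marcinkiewicz--Zygmund inequality, their sum over $\mathcal U_i$ has $L^p$ norm $O(\sqrt{\ell/h})$. Proposition \ref{det} and H\"older's inequality now give the bound for the second moment.

We turn to the mean. In each monomial of $T_i^{A,B}$, the vectors $S$, $S'$ and $V$ that occur enter linearly and are computed from disjoint parts of the data. They are thus independent given $X$. So the mean is unchanged if we replace both $S_{i'}$ and $S'_{i'}$ by $\int\varphi_{i'}dX_A$, and $V_u$ by $\int\rho_udX_A$. We make this replacement.

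Now $D^A_i=D'^A_i=y^\star S_i$, where $y$ is the vector of cofactors formed from $S_{i+4},\dots,S_{i+4r}$. The three objects $y$, $\hat\Sigma_i$ and $(S_i,(V_u,V_{u+3})_{u\in\mathcal U_i})$ depend on disjoint time intervals and are independent. The rows of $\hat\Sigma_i$ are independent as well. Therefore, for every $s\in\bar J_i$,
\begin{equation}\label{pilot}
\bar a:=E[\det\hat\Sigma_i]=\det\Sigma^B_s+O(\ell^\beta),\quad\bar M:=E[\adj\hat\Sigma_i]=\adj\Sigma_s^B+O(\ell^\beta).
\end{equation}
Let $A=B\cup\{j\}$. By (\ref{md}) and Lemma \ref{alg}, we have $E[|y|^2]\lesssim1$ and
\begin{equation}\label{y}
E[y_j^2]=r!\det\Sigma_s^B+O(\ell^\beta),\quad \frac1\ell\int_{\bar J_i}E[y^\star\Sigma^A_sy]ds\lesssim\bar\lambda_i+\ell^{2\beta}.
\end{equation}

Put $f(s)=\varphi_i(s)(\Sigma^A_sy)_B$ and $K(s,s')=(4h)^{-1}\sum_{u\in\mathcal U_i}\rho_u(s)\rho_{u+3}(s')$. Since $V_u$ and $V_{u+3}$ are uncorrelated, Wick's formula gives
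\begin{equation}\label{wick}
E[T^{A,B}_i]=E\Big[\bar a\int\varphi_i(s)^2y^\star\Sigma^A_sy\,ds-\iint K(s,s')f(s)^\star\bar Mf(s')\,dsds'\Big].
\end{equation}
The kernel $K$ is nonnegative and vanishes for $|s-s'|>6h$. By Lemma \ref{incr}, both of its marginals are at most $1$, and they equal $1$ on the support of $\varphi_i$.

Since $|\Sigma^A_sy|^2\leq Ly^\star\Sigma^A_sy$, (\ref{y}) gives $E[\int|f|^2]\lesssim\bar\lambda_i+\ell^{2\beta}$. So we may replace $\bar M$ by the symmetric matrix $M_0=\adj\Sigma^B_{i\ell}$, with an error $O(\ell^\beta(\bar\lambda_i+\ell^{2\beta}))$. Next,
\begin{equation*}
\iint Kf(s)^\star M_0f(s')=\int f^\star M_0f-\frac12\iint K\,(f(s)-f(s'))^\star M_0(f(s)-f(s')).
\end{equation*}
For $|s-s'|\leq6h$, Lemma \ref{incr} and [A1] give
\begin{equation*}
|f(s)-f(s')|^2\lesssim\ell^{-1}\big\{(h/\ell)^2y^\star\Sigma^A_sy+h^{2\beta}|y|^2\big\}.
\end{equation*}
Hence the last double integral has expectation $O((h/\ell)^2(\bar\lambda_i+\ell^{2\beta})+h^{2\beta})$.

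In the remaining single integrals, replace $\bar a$ by $\det\Sigma^B_s$ and $M_0$ by $\adj\Sigma_s^B$. By (\ref{pilot}), the error is again $O(\ell^\beta(\bar\lambda_i+\ell^{2\beta}))$. Part 3 of Lemma \ref{alg} turns (\ref{wick}) into $\int\varphi_i^2E[y_j^2]\det\Sigma^A_sds$. Using (\ref{y}) once more, we obtain the stated main term with a total error
\begin{equation*}
O\big((\ell^\beta+h^2/\ell^2)(\bar\lambda_i+\ell^{2\beta})+h^{2\beta}\big).
\end{equation*}
Finally, $\ell^{3\beta}\lesssim v_n$ because $\gamma\leq\beta$, and $(h/\ell)^2\ell^{2\beta}\leq h^{2\beta}$ because $\beta\leq1$. \qed

\subsection{Proof of Proposition \ref{tv}}
Dividing the data by $\sqrt{c_0}$ changes $\eta$ and $N$ by bounded factors, so we take $c_0=1$. We repeatedly give the statistician more information, which can only increase the distance.

\medskip\noindent{\it Step 1. The conditional Gaussian likelihood.}
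Let $\mathcal K$ be the grid of mesh $2/n$. It contains the kinks of all hats. A {\it gap} is an interval between consecutive points of $\Pi^1\cup\Pi^2\cup\mathcal K$. Let $\mathcal G$ be generated by
\begin{enumerate}
\item all observation times, all noise variables except those of component 2, and the paths of the components $j\geq4$;
\item the values of $U$ at $\Pi^1\cup\mathcal K$ and at the midpoints of the gaps, and the integrals $\int U\,dt$ over both halves of each gap;
\item if $r\geq2$, the values of $U'$ at $\Pi^3$ and at the ends of the blocks.
\end{enumerate}
These variables are independent of the coefficients $\xi_q,\theta_u$ and have the same law under both priors. We reveal them, together with $X^2$ at the ends of the blocks. Given $\mathcal G$, the increments of the remaining data from the start of each block are independent across blocks. They have the same law under both priors on the remainder of $[0,1]$. So we consider one block and translate it to $[0,3\ell]$.

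Let $t_j$ be the points of $\Pi^2$ in the block, and let $\delta_j^\pm$ be the lengths of the two adjacent gaps. On an interval of length $\delta$, the right end value $x'$ and the integral $I$ of a Wiener process started at $x$ have density proportional to
\begin{equation*}
\exp\big\{-(x'-x)^2/(2\delta)-6(I-\delta(x+x')/2)^2/\delta^3\big\}.
\end{equation*}
Hence, given $\mathcal G$, the variables $z_j=U_{t_j}-E[U_{t_j}|\mathcal G]$ are independent centered Gaussian with variances
\begin{equation*}
\sigma_j^2=(8/\delta_j^-+8/\delta_j^+)^{-1}\leq1/n.
\end{equation*}

Let $t_*$ be the midpoint of the shortest gap of the block. A {\it path} is a real function on $\{t_j\}\cup\{t_*,3\ell\}$, extended by the value $0$ at time $0$. For a continuous $g$ that is linear between the points of $\mathcal K$, define the path $m_g(t)=E[\int_0^tg\,dU|\mathcal G]$. Integration by parts shows that
\begin{equation}\label{parts}
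\int_0^{t_j}g\,dU=m_g(t_j)+g(t_j)z_j,\qquad\int_0^tg\,dU=m_g(t)\quad(t=t_*,3\ell).
\end{equation}
Let $f(t)=\int_0^ts\,dU''$. After subtracting known terms, the data of the block are $(m_b+f)(3\ell)$ and
\begin{equation*}
(m_b+f)(t_j)+(1+b(t_j))z_j+z'_j+\eta\epsilon^2_{t_j}.
\end{equation*}
Here $z'_j=U'_{t_j}-E[U'_{t_j}|\mathcal G]$ for $r\geq2$, and $z'=0$ for $r=1$. Let $\Gamma'$ be the conditional covariance matrix of $z'$.

Since $b$ is small, the noise has the law of a sum of two independent vectors. The first is centered Gaussian with covariance
\begin{equation*}
\Gamma=\Gamma'+\tfrac12{\rm diag}(\sigma_j^2+\eta^2),
\end{equation*}
and we write it as $\Gamma^{1/2}\mathsf n$ with $\mathsf n$ standard normal. The second has independent centered Gaussian coordinates $O_j$ with variances $((1+b(t_j))^2-\frac12)\sigma_j^2+\eta^2/2$. We reveal the $O_j$. Those in the outer thirds form a vector $O^0$ with a density $q_0(\cdot|\xi)$. Those in the support of $\chi_u$ form a vector $O^u$ with a density $q_u(\cdot|\theta_u)$. Under the alternative, $\theta=0$.

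\medskip\noindent{\it Step 2. Reduction to a location family.}
For $a\in\mathbb R^{40}$ let $\mathcal Ma=\sum_qa_qm_{\psi_q}$. Let $\mu_1,\mu_2\in\mathbb R^{20}$ collect the values $m_{\psi_q}(3\ell)$ for the left and the right third. For a path $e$, define
\begin{equation*}
\Delta e=\Big(e(t_*)\frac{\mu_1}{|\mu_1|^2},\ (e(3\ell)-e(t_*))\frac{\mu_2}{|\mu_2|^2}\Big),\quad\mathcal Re=e-\mathcal M\Delta e,\quad\mathcal Te=(\Delta e,\Gamma^{-1/2}\mathcal Re).
\end{equation*}
In the last expression, $\mathcal Re$ is restricted to $\{t_j\}$.

Suppose that $e$ vanishes on the left third and is constant on the right third. Then $\mathcal Re(3\ell)=0$. Checking the three possible positions of $t_*$ shows that $\mathcal Re(t_*)=0$ as well.

This applies to $e=\sum_u\theta_um_{\chi_u}+f$, for which $m_b+f=\mathcal M(\xi+\Delta e)+\mathcal Re$. The data of the block are therefore a $\mathcal G$-measurable function of $O$ and of $\mathsf x=(\xi,\mathsf n)+\mathcal Te$. We reveal $\mathsf x$. Given $\mathcal G$, $\theta$ and $f$, the density of $(\mathsf x,O)$ is
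\begin{equation*}
p(\mathsf x,O|\theta,f)=\mathsf P(\mathsf x-\mathcal Te,O^0)\prod_uq_u(O^u|\theta_u).
\end{equation*}
Here $\mathsf P$ is the product of $\prod_q\pi(\xi_q)$, $q_0(O^0|\xi)$ and the standard normal density of $\mathsf n$.

Let $\Omega_n$ be the event that distinct points of $\mathcal K\cup\bigcup_j\Pi^j$ are at least $n^{-3}$ apart and that every cell of $\mathcal K$ contains at most $\log n$ points of $\Pi^2$. Then $P[\Omega_n]\to1$, and we work on $\Omega_n$. Put
\begin{equation*}
\iota_j=\frac{\sigma_j^2}{\sigma_j^2+\eta^2}\leq\frac1{1+n\eta^2},\quad \varsigma=1_{\{n\eta^2\leq1\}},\quad\bar K=\sqrt N\log n.
\end{equation*}
For every union $J$ of cells of $\mathcal K$, we have
\begin{equation}\label{K}
\sum_{t_j\in J}(\iota_j+\varsigma)\lesssim\bar K|J|.
\end{equation}
Moreover, $\bar Kh\geq1$, and (\ref{scales}) gives $\bar K\ell^{1+2\beta}\asymp\ell^\beta\log n\to0$.

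The $k$-th derivative in $\theta_u$ of the logarithm of the variance of $O_j$ is $O(h^{k\beta}\iota_j)$ for $k=1,2$. The logarithmic derivatives of $q_u$ are sums of independent terms that are affine in chi-square variables. Hence, with primes denoting derivatives in $\theta_u$,
\begin{equation}\label{qu}
\int\frac{(q_u')^2}{q_u}\lesssim h^{2\beta}\bar Kh,\quad\int\frac{(q_u'')^2}{q_u}\lesssim(h^{2\beta}\bar Kh)^2.
\end{equation}
The same calculation for $q_0$ gives the bounds $\ell^{2\beta}\bar K\ell$ and its square, which are $o(1)$. Also $\pi\in C^2$, and $\pi'^2/\pi$ and $\pi''^2/\pi$ are integrable. Consequently, for vectors $a$ and symmetric matrices $\mathsf A$,
\begin{equation}\label{P}
\int\frac{(a^\star\nabla\mathsf P)^2}{\mathsf P}\lesssim|a|^2,\quad\int\frac{({\rm tr}\,\mathsf A\nabla^2\mathsf P)^2}{\mathsf P}\lesssim\|\mathsf A\|_F^2,
\end{equation}
where $\nabla$ acts on $(\xi,\mathsf n)$. The constants do not depend on the dimension of $\mathsf n$. Indeed, $\xi$ has fixed dimension, $\mathsf n$ is independent of $(\xi,O^0)$, and $E[(\mathsf n^\star\mathsf B\mathsf n-{\rm tr}\,\mathsf B)^2]=2\|\mathsf B\|_F^2$ for symmetric $\mathsf B$.

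\medskip\noindent{\it Step 3. Interpolation.}
Let $\theta$ be drawn from the null prior and, independently, $f$ from the alternative. Let $\mathsf E$ denote expectation over these, and put $p_t=\mathsf E[p(\cdot|\sqrt t\theta,\sqrt{1-t}f)]$. Then $p_1$ and $p_0$ are the densities under the two priors.

Put $\tau_u=(1-\theta_u^2)/2$. Then $\mathsf E[\theta_uF(\theta_u)]=\mathsf E[\tau_uF'(\theta_u)]$ for $F\in C^1$, and $\mathsf E[\tau_u]=1/3$. Let $a_u=\mathcal Tm_{\chi_u}$, and let $\mathsf C$ be the covariance matrix of $\mathcal Tf$ given $\mathcal G$. Integrating by parts in $\theta$ and in the Gaussian vector $f$, we find $\partial_tp_t=\frac12\mathsf E[p\,\mathcal L]$, where
\begin{equation*}
\mathcal L=\frac{{\rm tr}\{(\sum_u\tau_ua_ua_u^\star-\mathsf C)\nabla^2\mathsf P\}}{\mathsf P}-2\sum_u\tau_u\frac{a_u^\star\nabla\mathsf P}{\mathsf P}\frac{q_u'}{q_u}+\sum_u\tau_u\frac{q_u''}{q_u}.
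\end{equation*}
The densities are evaluated at $(\sqrt t\theta,\sqrt{1-t}f)$. The derivatives of $\mathsf P$ vanish wherever $\mathsf P$ does, and there we set $\mathcal L=0$.

By the Cauchy--Schwarz inequality, $\int(\partial_tp_t)^2/p_t\leq\frac14\mathsf E[\int\mathcal L^2p]$. Under $p$, the pairs $(q_u'/q_u,q_u''/q_u)$ are centered, mutually independent, and independent of $(\mathsf x,O^0)$. Let $H=\|\sqrt{p_1}-\sqrt{p_0}\|_{L^2}$. Since $H\leq\int_0^1\|\partial_t\sqrt{p_t}\|_{L^2}dt$, (\ref{qu}) and (\ref{P}) give
\begin{equation}\label{H}
H^2\lesssim\mathsf E\Big\|\sum_u\tau_ua_ua_u^\star-\mathsf C\Big\|_F^2+\bar Kh^{1+2\beta}\sum_u|a_u|^2+\frac\ell h(\bar Kh^{1+2\beta})^2.
\end{equation}

\medskip\noindent{\it Step 4. The precision of the observation times.}
For a path $e$, let $\mathcal D(e)=\sum(e(t')-e(t))^2/(t'-t)$, where the sum is over consecutive points $t<t'$ of $\{0,t_*,3\ell\}\cup\{t_j\}$. The next lemma is the counterpart of Lemma \ref{incr}.

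\begin{lemma}\label{prec}
There is a function $\Lambda$ of the observation times with $E[\Lambda^21_{\Omega_n}]\lesssim(N\ell)^2$ such that, whenever $e(t_*)=e(3\ell)=0$,
\begin{equation*}
|\Gamma^{-1/2}e|^2\lesssim\Lambda\max|e|^2+\varsigma\mathcal D(e).
\end{equation*}
\end{lemma}
\begin{proof}
If $n\eta^2>1$, then $N\asymp n/\eta^2$ and we take $\Lambda=\#\{t_j\}/\eta^2$. Assume from now on that $n\eta^2\leq1$. We use the Mecke formula (\cite{LP}, Theorem 4.4). It says that the expected sum of a nonnegative function over tuples of distinct Poisson points is the integral, against the product of the intensities, of its expectation with those points added.

Let $r=1$, and let $\mathsf g_1\leq\mathsf g_2\leq\cdots$ be the lengths of the gaps. We have
\begin{equation*}
|\Gamma^{-1/2}e|^2\lesssim\sum_je(t_j)^2\big\{(\delta_j^-+\eta^2)^{-1}+(\delta_j^++\eta^2)^{-1}\big\}.
\end{equation*}
The terms belonging to the shortest gap are bounded by $\mathcal D(e)$, because $e(t_*)=0$. So we take $\Lambda=\sum_{i\geq2}(\mathsf g_i+\eta^2)^{-1}$.

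Put $\upsilon(x)=1_{\{x<1/n\}}/(x+\eta^2+n^{-3})$. On $\Omega_n$ we have $(\mathsf g_i+\eta^2)^{-1}\leq n+2\upsilon(\mathsf g_i)$. The number of gaps has second moment $O(n^2\ell^2)$, and $n^2\lesssim N$, so the term $n$ is harmless. Since $\upsilon$ is nonincreasing,
\begin{equation*}
\Big(\sum_{i\geq2}\upsilon(\mathsf g_i)\Big)^2\leq\sum_{i\neq i'}\upsilon(\mathsf g_i)\upsilon(\mathsf g_{i'}),
\end{equation*}
where the right-hand sum includes the index $1$.

Extend this sum to all pairs of distinct edges of length less than $1/n$ between points of $\Pi^1\cup\Pi^2\cup\mathcal K$ in the block. Two such edges form a forest, and each of its components contains at most one point of $\mathcal K$. Root each component at that point if there is one, and arbitrarily otherwise. In the Mecke formula, a root contributes $O(n\ell)$ and every other vertex contributes $O(n\int_0^\infty\upsilon)=O(N/n)$. The expectation is thus $O((n\ell)^2(N/n)^2)$, as required.

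Let $r\geq2$, so that $N\asymp n^2$. Put $\delta_j=\delta_j^-\wedge\delta_j^+$, and let $\delta_j'$ be the minimum of $1/n$ and the distance from $t_j$ to the points of $\Pi^3$ in the block. Let $g$ be absolutely continuous and vanish at these points and at the ends of the block. The Cameron--Martin norm of a sum of independent Gaussian vectors satisfies
\begin{equation*}
|\Gamma^{-1/2}e|^2\leq\int(g')^2dt+2\sum_j(e(t_j)-g(t_j))^2/\sigma_j^2.
\end{equation*}
Take $g=z\tilde e$, where $\tilde e$ is the linear interpolation of $e$ and
\begin{equation*}
z(t)=0\vee\max_{j:\delta'_j>\delta_j}\big(1-|t-t_j|/\delta_j'\big).
\end{equation*}
Then $0\leq z\leq1$, and $z(t_j)=1$ whenever $\delta'_j>\delta_j$. Also $\int(z')^2\leq\sum_{j:\delta_j'>\delta_j}2/\delta'_j$. This proves the inequality of the lemma with $\sum_j(\delta_j\vee\delta_j')^{-1}$ in place of $\Lambda$, and hence with $\Lambda=\sum_j(\delta_j\delta_j')^{-1/2}$.

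Let $\Lambda_c$ be the part of this sum from a cell $c$ of $\mathcal K$. Parts from nonadjacent cells are independent. If a point $t$ is added to $\Pi^2$, its two distances $\delta$ and $\delta'$ are independent. They satisfy $P[\delta'\leq x]\lesssim nx$ for all $x$, and $P[\delta\leq x]\lesssim nx$ for $x<{\rm dist}(t,\mathcal K)$. The Mecke formula therefore gives $E[\Lambda_c]\lesssim n$. On $\Omega_n$ all distances are at least $n^{-3}$ and $\Lambda_c^2\leq\log n\sum_{t_j\in c}(\delta_j\delta'_j)^{-1}$. In the same way we get $E[\Lambda_c^21_{\Omega_n}]\lesssim n^2\log^3n$. Thus
\begin{equation*}
E[\Lambda^21_{\Omega_n}]\lesssim(n\ell)^2n^2+n\ell\,n^2\log^3n\lesssim(N\ell)^2.\qedhere
\end{equation*}
\end{proof}

\noindent{\it Step 5. Conclusion.}
Condition on the observation times, and let the norms refer to this conditional law. By Jensen's and Doob's inequalities, $\|\max|m_g|^2\|_p\lesssim\int g^2$. Each term of $\mathcal D(m_g)$ has $L^p$ norm $O(\sup g^2)$, and it vanishes unless its interval meets the support of $g$. So (\ref{K}) gives
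\begin{equation*}
\varsigma\|\mathcal D(m_{\chi_u})\|_p\lesssim\alpha^2\bar Kh^{1+2\beta},\quad\varsigma\|\mathcal D(m_{\psi_q})\|_p\lesssim\bar K\ell^{1+2\beta}.
\end{equation*}
Each of $\mu_1,\mu_2$ has 20 independent centered Gaussian coordinates with a common variance of order $\ell^{1+2\beta}$. Hence $\||\mu_i|^{-2}\|_8\lesssim\ell^{-1-2\beta}\asymp N\ell$.

For $e=m_{\chi_u}$, we have $|\Delta e|^2\lesssim\max|e|^2(|\mu_1|^{-2}+|\mu_2|^{-2})$. Lemma \ref{prec}, applied to $\mathcal Re$, gives
\begin{equation*}
|a_u|^2\lesssim\Lambda\max|e|^2+\varsigma\mathcal D(e)+|\Delta e|^2\Big\{1+\sum_q\big(\Lambda\max|m_{\psi_q}|^2+\varsigma\mathcal D(m_{\psi_q})\big)\Big\}.
\end{equation*}
H\"older's inequality and $\bar K\lesssim N\ell$ yield $\||a_u|^2\|_2\lesssim\alpha^2h^{1+2\beta}(N\ell+\Lambda)$. Averaging over the times, we obtain
\begin{equation}\label{au}
E[|a_u|^41_{\Omega_n}]\lesssim\alpha^4(h/\ell)^{2+4\beta}.
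\end{equation}

The map $\mathcal T$ depends only on the times and on the increments of $U$ in the outer thirds. Given these, the matrices $\tau_ua_ua_u^\star$ are independent, since $m_{\chi_u}$ depends only on the increments of $U$ on the support of $\chi_u$. By (\ref{parts}) and the choice of $s$, the covariance matrix of the path $f$ is
\begin{equation*}
\frac13\sum_u{\rm Cov}(m_{\chi_u})+\mathsf D,\quad\mathsf D={\rm diag}\big(s(t_j)^2\sigma_j^2\big),
\end{equation*}
with $\mathsf D$ equal to zero at $t_*$ and $3\ell$. So the conditional mean of $\sum_u\tau_ua_ua_u^\star-\mathsf C$ is $-(0\oplus\Gamma^{-1/2}\mathsf D\Gamma^{-1/2})$. Since $\Gamma\geq\frac12{\rm diag}(\sigma_j^2+\eta^2)$, its squared Frobenius norm is
\begin{equation*}
O\Big(h^{4\beta}\sum_j\iota_j^2\Big)=O(h^{4\beta}\bar K\ell).
\end{equation*}
This is dominated by the last term of (\ref{H}), because $\bar Kh\geq1$. The fluctuation around the conditional mean has expected squared norm at most $\sum_uE[|a_u|^41_{\Omega_n}]$.

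Inserting (\ref{au}) into (\ref{H}) and using $h^{1+4\beta}\asymp\ell^{2+4\beta}$, we conclude that
\begin{align*}
E[H^21_{\Omega_n}]&\lesssim\frac\ell h\Big\{\alpha^4\Big(\frac h\ell\Big)^{2+4\beta}+\bar Kh^{1+2\beta}\Big(\frac h\ell\Big)^{1+2\beta}+(\bar Kh^{1+2\beta})^2\Big\}\\
&\asymp\ell\big\{\alpha^4+\bar K\ell^{1+2\beta}+(\bar K\ell^{1+2\beta})^2\big\}=\ell(\alpha^4+o(1)).
\end{align*}
There are at most $1/\ell$ blocks. The squared Hellinger distance is subadditive over independent blocks, and the Hellinger distance dominates the total variation distance. Hence the latter is at most $P[\Omega_n^c]+C(\alpha^4+o(1))^{1/2}$. \qed

\end{document}
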